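\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Discrepancy on divisors]{On the discrepancy of the divisors of a typical integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the 1970s, Hall began the study of the values $f(d)$ modulo $1$ as $d$ runs over the $\tau(n)$ divisors of a typical integer $n$. For the standard examples $f(d)=\theta d$, $d^\alpha$ and $(\log d)^\alpha$, equidistribution was established in the 1980s, and in 1996 Tenenbaum saved a power of $\tau(n)$ in the discrepancy. We determine its true order. This is $\sqrt{\tau(n)}$ for $\theta d$ under a mild Diophantine condition, for $d^\alpha$ with any non-integral $\alpha>0$, and for $(\log d)^\alpha$ with any $\alpha>1$.

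Our main results give the limit law of the normalized discrepancy. For $(\log d)^\alpha$ and for generic powers it is Kuiper's law, as for independent random points. For $\theta d$ it comes from a mixture of Gaussian processes governed by the small prime factors of $n$. For powers we also prove square-root cancellation in all arcs at once, and show that the gaps are exponentially distributed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tau(n)$ be the number of divisors of $n$. Given a real arithmetic function $f$ and an arc $J$ of $\T=\R/\Z$, put
\[
N_f(n;J)=\#\{d\mid n: f(d)\in J \bmod 1\},\qquad \Delta(n;f)=\sup_J\big|N_f(n;J)-\tau(n)|J|\big|.
\]
Following Hall \cite{Hall}, one calls $f$ \emph{uniformly distributed on divisors} if the \emph{discrepancy} $\Delta(n;f)$ is $o(\tau(n))$ for almost all $n$. Throughout, ``almost all'' refers to natural density.

In 1982 Tenenbaum \cite{Ten82} proved Hall's conjecture that $(\log d)^\alpha$ has this property for every $\alpha>0$. Dupain, Hall and Tenenbaum \cite{DHT} treated $\theta d$ for irrational $\theta$, and Hall and Tenenbaum \cite{HT86} treated non-integral powers $d^\alpha$. In 1996 Tenenbaum \cite{Ten96} made the theory effective, with bounds of the shape $\Delta(n;f)<\tau(n)^\beta$, $\beta<1$, on sets of logarithmic density $1$. This left open the true size of $\Delta(n;f)$. To our knowledge the correct exponent was not known for any of the functions in Theorem~\ref{thm:order} below.

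We call $f(d)=\theta d^\alpha$ an \emph{admissible power} if $\alpha>0$, $\theta\ne0$ and, in the case that $\alpha$ is an integer, there is a constant $c_0$ with
\begin{equation}\label{eq:dio}
\|q\theta\|\ge \exp\big(-(\log q)^{c_0}\big)\qquad\text{for all large } q\in\N.
\end{equation}
Here $\|\cdot\|$ is the distance to the nearest integer. Every irrational that is not a Liouville number satisfies \eqref{eq:dio}.

\begin{theorem}\label{thm:order}
Let $f$ be an admissible power, or let $f(d)=(\log d)^\alpha$ with $\alpha>1$. If $\Psi(n)\to\infty$, then for almost all $n$,
\[
\sqrt{\tau(n)}/\Psi(n)\le\Delta(n;f)\le\Psi(n)\sqrt{\tau(n)}.
\]
\end{theorem}

In fact $\Delta(n;f)/\sqrt{\tau(n)}$ has a limit law. For powers of the logarithm it is the law found by Kuiper \cite{Kuiper} for independent uniform points on a circle, which is that of the oscillation $\osc=\sup-\inf$ of a Brownian bridge.

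\begin{theorem}\label{thm:log}
Let $f(d)=(\log d)^\alpha$ with $\alpha>1$. For every $t>0$,
\begin{equation}\label{eq:kuiper}
\lim_{x\to\infty}\frac1x\#\Big\{n\le x:\Delta(n;f)\le t\sqrt{\tau(n)}\Big\}=1-2\sum_{j\ge1}(4j^2t^2-1)e^{-2j^2t^2}.
\end{equation}
\end{theorem}

For powers there may be an arithmetic correction. Indeed, if $d$ and $2d$ both divide $n$, then the point $\theta d$ determines the point $2\theta d$. Kac \cite{Kac} met the same effect in lacunary series. To describe it, let $\nu_p$ be independent random variables indexed by the primes, with $\PP(\nu_p\ge j)=p^{-j}$ for integers $j\ge0$. For nonzero integers $h,h'$ put
\begin{equation}\label{eq:cov}
C(h,h')=\prod_p\max\Big(0,\,1-\frac{|\ord_p\rho|}{\nu_p+1}\Big)\qquad\text{if $h/h'=\rho^\alpha$ for a rational $\rho>0$},
\end{equation}
and $C(h,h')=0$ otherwise. Any finite submatrix of $C$ is positive semidefinite, since for a suitable $n$ it is the Gram matrix $\tau(n)^{-1}\#\{d,d'\mid n: hd^\alpha=h'd'^\alpha\}$. Conditionally on $C$, let $(\xi_h)_{h\neq0}$ be a centered complex Gaussian family with $\xi_{-h}=\overline{\xi_h}$ and $\E\,\xi_h\overline{\xi_{h'}}=C(h,h')$. With $e(t)=e^{2\pi it}$, define
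\begin{equation}\label{eq:G}
G_H(z)=\sum_{0<|h|<H}\xi_h\frac{e(hz)}{2\pi ih},\qquad G=\lim_{j\to\infty}G_{2^j}.
\end{equation}

\begin{theorem}\label{thm:power}
Let $f(d)=\theta d^\alpha$ be an admissible power. The limit in \eqref{eq:G} exists in probability for the uniform norm. If $n$ is chosen uniformly from $[1,x]$, then as $x\to\infty$,
\[
\Delta(n;f)/\sqrt{\tau(n)}\ \longrightarrow\ \osc G\qquad\text{in law}.
\]
In particular, \eqref{eq:kuiper} holds if $\rho^\alpha$ is irrational for every positive rational $\rho\ne1$.
\end{theorem}

The last hypothesis fails for only countably many $\alpha$, and by the Gelfond--Schneider theorem it holds for all algebraic irrational $\alpha$. On the other hand, when $\alpha=1$ we have $C(1,2)=\nu_2/(\nu_2+1)$, so $G-G(0)$ is not a Brownian bridge.

\begin{remark}
The condition $\alpha>1$ in Theorem~\ref{thm:log} cannot be relaxed to $\alpha\ge1$. It is known that $\Delta(n;\log)\le\tau(n)^\beta$ for almost all $n$ whenever $\beta>\log(4/\pi)/\log2=0.348\cdots$, see \cite{Ten96}. We do not treat $(\log d)^\alpha$ with $\alpha\le1$.

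Some condition such as \eqref{eq:dio} is also needed. If $q$ is large and $\|q\theta\|\le\exp(-2q^4)$, then for $n\le\exp(q^4)$ the points $\theta d$ all miss an arc of length $1/(2q)$. For most such $n$ the discrepancy is then at least $\tau(n)/(2q)\ge\tau(n)^{3/5}$.
\end{remark}

\subsection{Short arcs and gaps}

For powers, our estimates reach down to the mean spacing $1/\tau(n)$.

\begin{theorem}\label{thm:local}
Let $f$ be an admissible power, and fix $\varepsilon,s>0$. The following hold for almost all $n$.
\begin{itemize}
\item[(i)] Every arc $J$ satisfies $\big|N_f(n;J)-\tau(n)|J|\big|\le\tau(n)^\varepsilon\big(1+\sqrt{\tau(n)|J|}\big)$.
\item[(ii)] Among the $\tau(n)$ gaps between consecutive points $f(d)\bmod1$, $d\mid n$, the proportion exceeding $s/\tau(n)$ is within $\varepsilon$ of $e^{-s}$.
\end{itemize}
\end{theorem}

By (i), the largest gap is $\tau(n)^{-1+o(1)}$ for almost all $n$. This gives, uniformly in the target point, the upper bound in the prediction $\min_{d\mid n}\|f(d)\|=\tau(n)^{-1+o(1)}$, which Kerner and Tenenbaum \cite{KT} studied for $f(d)=\theta d$. It also shows that for each $0<t<\log2$, almost all integers have a divisor $d>1$ with $\|f(d)\|\le(\log d)^{-t}$. Thus these $d$ form a Behrend sequence, in the terminology of \cite{Ten96}. Part (ii) is an analogue of a theorem of Kurlberg and Lester \cite{KL} for lattice points on circles.

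\subsection{Proof of the order of magnitude}
Theorem~\ref{thm:order} follows from Theorems~\ref{thm:log} and \ref{thm:power} once we know that the limit laws have no mass at $0$. Both are laws of $\osc G$, with $C$ the identity matrix in the first case. Since $C(1,1)=1$, the first Fourier coefficient gives $\osc G\ge|\xi_1|/(2\pi)>0$ almost surely, as required.

\subsection{Proof method: sums over distinct indices}
A typical $n$ is the product of a smooth part, which has few divisors, and of $k\sim\log\log n$ large primes, which we may treat as independent. We group the divisors by their large part. The $2^k$ groups depend on only $k$ variables, so they are far from independent. However, we shall see that products over \emph{distinct} groups have small mean. The next lemma shows why this is enough. Its first assertion is the mechanism behind the orthogonality inequalities of Pisier \cite{Pisier} and of Gressman, Pierce, Roos and Yung \cite{GPRY}. The second plays the role of the product in McLeish's central limit theorem \cite{McLeish}.

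For real numbers $Y_1,\dots,Y_N$ write
\[
S=\sum_iY_i,\qquad V=\sum_iY_i^2,\qquad \Sigma_r=\sum_{i_1,\dots,i_r\ \rm distinct}Y_{i_1}\cdots Y_{i_r},
\]
and let $\mathcal H_r(S,V)=\sum_{j\le r/2}\frac{r!}{j!(r-2j)!}(-V/2)^jS^{r-2j}$ be the Hermite polynomial of variance $V$.

\begin{lemma}\label{lem:distinct}
We have
\begin{align}
S^r&\le2\Sigma_r+O_r(V^{r/2})&&\text{for even }r\ge2,\label{eq:square}\\
\Sigma_r&=\mathcal H_r(S,V)+O_r\big(\max_i|Y_i|\,(|S|+\sqrt V)^{r-1}\big)&&\text{for all }r\ge1.\label{eq:hermite}
\end{align}
\end{lemma}
\begin{proof}
M\"obius inversion over the set partitions $\mathcal P$ of $\{1,\dots,r\}$ gives
\[
\Sigma_r=\sum_{\mathcal P}\prod_{\beta\in\mathcal P}(-1)^{|\beta|-1}(|\beta|-1)!\sum_iY_i^{|\beta|}.
\]
Since $\sum|Y_i|^j\le V^{j/2}$ for $j\ge2$, every term other than $S^r$ is $O_r(|S|^jV^{(r-j)/2})$ for some $j\le r-2$. Young's inequality now yields \eqref{eq:square}. The partitions into blocks of size at most $2$ contribute $\mathcal H_r(S,V)$. For the others we use $\sum|Y_i|^j\le\max|Y_i|\,V^{(j-1)/2}$ for $j\ge3$, and \eqref{eq:hermite} follows.
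\end{proof}

\section{Random arrays}

\subsection{Preparation}
From now on $x\to\infty$, $L=\log x$ and $\ell=\log\log x$. Implied constants may depend on $f$ and on any parameter described as fixed. A quantity is \emph{negligible} if it is $O_B(\ell^{-B})$ for every fixed $B$. The discrepancy of a finite multiset in $\T$ is defined as for $\Delta(n;f)$, without normalization.

A \emph{model} consists of index sets $\mathcal I,\mathcal A$ with
\[
e^{\ell/2}\le N:=|\mathcal I|\le e^\ell,\qquad A:=|\mathcal A|\le\ell^6,
\]
a random array of points $x_{I,a}\in\T$ for $I\in\mathcal I$, $a\in\mathcal A$, and a non-random set of quadruples $(h,a,h',a')$, called \emph{resonant}. Here $h,h'$ are nonzero integers and $a,a'\in\mathcal A$. For each $x$ we first choose a model at random, and then sample its array. In the proofs, $\E$ denotes expectation within a given model. We impose four conditions, the first two uniformly over the models.

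\begin{itemize}
\item[(A)] Fix $r,C_0\ge1$. If $a_1,\dots,a_r\in\mathcal A$, $0<|h_j|\le e^{2\ell}$ and $\max|h_j|\le C_0\min|h_j|$, then
\[
N^{-r/2}\sum_{I_1,\dots,I_r\ \rm distinct}\E\,e\Big(\sum_{j\le r}h_jx_{I_j,a_j}\Big)\quad\text{is negligible.}
\]
\item[(B)] If $0<|h|,|h'|\le\ell^{25}$ and $(h,a,h',a')$ is not resonant, then
\[
\E\,\Big|\frac1N\sum_Ie(hx_{I,a}-h'x_{I,a'})\Big|^2\quad\text{is negligible.}
\]
\item[(C)] Fix $H$, and consider only $0<|h|,|h'|\le H$. With probability $1-o(1)$ over the model, each resonant quadruple has $hx_{I,a}=h'x_{I,a'}$ identically for all $I$, and
\[
C_x(h,h'):=A^{-1}\#\{(a,a'):(h,a,h',a')\text{ is resonant}\}\le1.
\]
Moreover the matrix $C_x$ converges in law to $C$, which is either \eqref{eq:cov} or the identity.
\item[(D)] Let $K\ge1$ be least such that for each $1\le M\le\ell^{24}$, at most $KMA$ resonant quadruples have $M\le|h|,|h'|<2M$. Then $K$ is bounded in probability.
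\end{itemize}

\begin{proposition}\label{prop:array}
Assume {\rm(A)--(D)}. Then the limit $G$ in \eqref{eq:G} exists in probability for the uniform norm, and the discrepancy of the array, divided by $\sqrt{NA}$, converges in law to $\osc G$. If $C$ is the identity, then $G-G(0)$ is a Brownian bridge.
\end{proposition}

\subsection{Proof of Proposition \ref{prop:array}}
For a real trigonometric polynomial $g$ of mean zero, put
\[
Y_I(g)=(NA)^{-1/2}\sum_{a}g(x_{I,a}),
\]
and form $S(g),V(g),\Sigma_r(g)$ as in Lemma~\ref{lem:distinct}. Note that
\begin{equation}\label{eq:V}
V(g)=\frac1A\sum_{h,a,h',a'}\widehat g(h)\overline{\widehat g(h')}\cdot\frac1N\sum_Ie(hx_{I,a}-h'x_{I,a'}).
\end{equation}
Low and high frequencies are handled by the next two lemmas.

\begin{lemma}\label{lem:low}
Fix $g$, and let $\sigma^2=\sum_{h,h'}\widehat g(h)\overline{\widehat g(h')}C_x(h,h')$. With probability $1-o(1)$ over the model, we have $\E\,e^{iS(g)}=e^{-\sigma^2/2}+o(1)$.
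\end{lemma}

\begin{lemma}\label{lem:high}
Let $1\le M\le NA$ be an integer, and suppose that $\widehat g$ is supported on $M\le|h|<2M$ with $|\widehat g|\le1/M$. Put $g_z(t)=g(z-t)$. Then $\E\sup_z|S(g_z)|\ll K^{1/2}M^{-1/8}+\ell^{-2}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:array} assuming Lemmas \ref{lem:low} and \ref{lem:high}]
Let $\psi(t)=\frac12-\{t\}$, whose Fourier series is $\sum_{h\ne0}e(ht)/(2\pi ih)$. The normalized discrepancy equals $\osc D$, where
\[
D(z)=(NA)^{-1/2}\sum_{I,a}\psi(z-x_{I,a}).
\]
For a fixed power of two $H$, let $D_H$ be the part of the Fourier series of $D$ with $|h|<H$. By Lemma~\ref{lem:low}, (C) and the Cram\'er--Wold device, $D_H$ converges in law to $G_H$.

Let $H_1$ be the power of two in $[NA,2NA)$. By a theorem of Vaaler \cite{Vaaler} (see \cite[Theorem~A.6]{GK}), there is a fixed continuous even function $w:[-1,1]\to[0,1]$ with $w(0)=1$ such that, for all $t$,
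\[
\Big|\psi(t)-\sum_{0<|h|<H_1}w\Big(\frac h{H_1}\Big)\frac{e(ht)}{2\pi ih}\Big|\le\frac1{2H_1}\sum_{|h|<H_1}\Big(1-\frac{|h|}{H_1}\Big)e(ht).
\]
We split both polynomials into $O(\ell)$ dyadic blocks and apply Lemma~\ref{lem:high}. On the right, the constant term contributes $O(\sqrt{NA}/H_1)=o(1)$, and the blocks contribute $\ll\sum_M(M/H_1)(K^{1/2}M^{-1/8}+\ell^{-2})=o(K^{1/2})$. On the left, $w(h/H_1)=1+o(1)$ for $|h|<H$. Hence
\[
\E\sup_z|D(z)-D_H(z)|\ll K^{1/2}\big(H^{-1/8}+o(1)\big).
\]
By (D), it follows that $\lim_{H\to\infty}\limsup_{x\to\infty}\PP(\sup|D-D_H|>\varepsilon)=0$ for each $\varepsilon>0$. As $D_{H'}-D_H$ converges in law to $G_{H'}-G_H$, the sequence $G_{2^j}$ is Cauchy in probability for the uniform norm. So $G$ exists, and letting first $x$ and then $H$ tend to infinity gives $\osc D\to\osc G$ in law.

If $C$ is the identity, then $G$ is a continuous centered Gaussian process, and for $0\le t\le1$ the increment $G(z+t)-G(z)$ has variance $\sum_{h\ge1}2\sin^2(\pi ht)/(\pi h)^2=t(1-t)$. This identifies $G-G(0)$ as a Brownian bridge.
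\end{proof}

\subsection{Proof of Lemma \ref{lem:low}}
Take a model for which the first part of (C) holds with $H=\deg g$. Then $\sigma^2\ll1$, and the resonant terms of \eqref{eq:V} sum to $\sigma^2$. By (B), $\E|V-\sigma^2|^2$ is negligible. Since $V\ll\ell^6$, so is every fixed moment of $|V-\sigma^2|$. By (A), $\E\,\Sigma_r$ is negligible for each fixed $r\ge1$, so \eqref{eq:square} shows that $S$ has bounded moments of all orders. Also $\max_I|Y_I|\ll\sqrt{A/N}=o(1)$. Therefore \eqref{eq:hermite} gives
\[
\E\,\mathcal H_r(S,\sigma^2)=o(1)\qquad(r\ge1).
\]
These polynomials are monic, so each moment of $S$ is within $o(1)$ of the corresponding moment of a centered Gaussian of variance $\sigma^2$. The lemma follows by the method of moments, applied along subsequences on which $\sigma^2$ converges.

\subsection{Proof of Lemma \ref{lem:high}}
The function $z\mapsto S(g_z)$ is a trigonometric polynomial of degree less than $2M$. By Nikolskii's inequality and \eqref{eq:square},
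\begin{equation}\label{eq:nik}
\E\sup_z S(g_z)^4\ll M\Big|\E\int_\T\Sigma_4(g_z)\,\dd z\Big|+M\,\E\int_\T V(g_z)^2\,\dd z.
\end{equation}
In the first integral only the $O(M^3)$ frequency vectors with $h_1+\dots+h_4=0$ survive, and each has weight at most $M^{-4}$. So the first term is negligible by (A).

If $M\le\ell^{24}$, the resonant terms of \eqref{eq:V} contribute at most $K/M$. By (B), the second term of \eqref{eq:nik} is then $O(K^2/M)$ up to a negligible error.

If $M>\ell^{24}$, we use $V(g_z)\le N^{-1}\sum_{I,a}g(z-x_{I,a})^2$. The Fourier coefficients of $g^2$ are $O(1/M)$, and vanish for $|h|\ge4M$. By Parseval's identity and (A) with $r=2$,
\[
M\,\E\int_\T V(g_z)^2\,\dd z\ll\frac1M\sum_{|h|<4M}\E\,\Big|\frac1N\sum_{I,a}e(hx_{I,a})\Big|^2\ll\frac{A^2}M+\frac{A^2}N.
\]
In both cases \eqref{eq:nik} is $\ll K^2M^{-1/2}+\ell^{-8}$, and we take fourth roots.

\section{Powers}

\subsection{Preparation}
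Put $y=\exp(\ell^4)$ and $\delta=\ell^{-3}$. Let $m$ be the largest divisor of $n$ with no prime factor above $y$. Let $\omega(n,t)$ and $\Omega(n,t)$ count the prime factors $p\le t$ of $n$, without and with multiplicity. We call $n$ \emph{typical} if $x/\ell<n\le x(1+\delta)^{-2\ell}$ and
\begin{itemize}
\item[(T1)] $m\le\exp(\ell^5)$, $\tau(m)\le\ell^5$, and $|\log(a/a')|\ge\ell^{-6}$ for distinct $a,a'\mid m$;
\item[(T2)] $n/m$ is squarefree, and $|\log\log p-\log\log p'|\ge\ell^{-3/2}$ for distinct primes $p,p'\mid n/m$;
\item[(T3)] $|\omega(n,t)-\log\log t|\le\ell^{5/6}$ for $3\le t\le x$.
\end{itemize}

\begin{lemma}\label{lem:typical}
All but $o(x)$ integers $n\le x$ are typical.
\end{lemma}
\begin{proof}
Both $\log m$ and $\tau(m)$ have mean $O(\ell^4)$, so Markov's inequality handles the first two parts of (T1). If only the third part fails, then $uv\mid n$ for some $u\le\exp(\ell^5)$ and $u<v\le u\exp(\ell^{-6})$. There are at most $\sum x/(uv)\ll x/\ell$ such $n$. By Mertens' theorem, (T2) fails for $\ll x/y+x\ell\cdot\ell^{-3/2}$ integers. For (T3) it suffices, by monotonicity, to have half the stated bound at $O(\ell^{1/6})$ values of $t$. By the Tur\'an--Kubilius inequality, each of these conditions fails for $O(x\ell^{-2/3})$ integers.
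\end{proof}

Write a typical $n$ as $mp_1\cdots p_k$ with $p_1<\dots<p_k$. By (T2), the $p_i$ lie in distinct intervals of the form $(y(1+\delta)^t,y(1+\delta)^{t+1}]$, $t\in\Z_{\ge0}$. The \emph{box} of $n$ is the set of integers obtained by letting each $p_i$ range over all primes in its interval. Different boxes are disjoint. They lie in $[1,x]$ and cover all but $o(x)$ of its integers. We may therefore choose a box with probability proportional to its size, and then choose $n$ uniformly in it. Within a box the $p_i$ are independent, while $m$, $k=\ell+o(\ell)$ and $\tau:=\tau(n)=2^k\tau(m)$ are constant.

For $I\subset\{1,\dots,k\}$ put $P_I=\prod_{i\in I}p_i$. To each box we attach the model
\[
\mathcal I=\{I:|I|>3\ell^{5/6}\},\qquad\mathcal A=\{a:a\mid m\},\qquad x_{I,a}=\theta(aP_I)^\alpha.
\]
This array omits only $e^{o(\ell)}=\tau^{o(1)}$ divisors, which changes the discrepancy by at most $\tau^{o(1)}$. By (T3), every $I\in\mathcal I$ contains an index whose interval lies above
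\[
y_1:=\exp\exp\sqrt\ell.
\]
Put $Z=\exp(\ell^6)$. We declare $(h,a,h',a')$ resonant if $|ha^\alpha-h'a'^\alpha|<1/Z$.

\subsection{Proof of Theorem \ref{thm:power}}
Call a real number $b$ \emph{moderate} if $1/Z\le|b|\le Z$, and if moreover $b\in\Z$ in the case $\alpha\in\N$.

\begin{lemma}\label{lem:key}
Fix $r\ge1$. If $x$ is large, $I_1,\dots,I_r\in\mathcal I$ are distinct and $b_1,\dots,b_r$ are moderate, then
\[
\Big|\E\,e\Big(\theta\sum_{j\le r}b_jP_{I_j}^\alpha\Big)\Big|\le\exp(-\ell^3).
\]
\end{lemma}

\begin{lemma}\label{lem:close}
The ratio $R(m)=\tau(m)^{-1}\#\{a,a'\mid m:|\log(a/a')|\le2/\alpha\}$ is bounded in probability for $n$ uniform in $[1,x]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:power} assuming Lemmas \ref{lem:key} and \ref{lem:close}]
We verify the hypotheses of Proposition~\ref{prop:array}. Condition (A) follows from Lemma~\ref{lem:key} with $b_j=h_ja_j^\alpha$. For (B), expand the square. The diagonal gives $1/N$, and the other terms are covered by Lemma~\ref{lem:key} with $b_1=-b_2=ha^\alpha-h'a'^\alpha$.

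In a resonant quadruple, $h'$ is determined by $(h,a,a')$. If also $M\le|h|,|h'|<2M$, then $|\log(a/a')|\le2/\alpha$. Thus $K\ll R(m)$, and Lemma~\ref{lem:close} gives (D).

For (C), fix $h$ and $h'$. Resonance forces $hh'>0$ and $a'/a=\rho_0+O(1/Z)$, where $\rho_0=(h/h')^{1/\alpha}$. For given large $x$, at most one reduced fraction $u/v$ with $v\le\exp(\ell^5)$ is this close to $\rho_0$. If $u/v\neq\rho_0$, then $uv$ tends to infinity with $x$. But $a'/a=u/v$ implies $uv\mid m$, which then has probability $o(1)$. So with probability $1-o(1)$, resonance is equivalent to $ha^\alpha=h'a'^\alpha$. In that case $C_x(h,h')$ is given by \eqref{eq:cov} with $\ord_pm$ in place of $\nu_p$. Only finitely many primes occur for $|h|,|h'|\le H$, and their exponents in $m$ converge jointly in law to the $\nu_p$. This proves (C).

Finally, if $\rho^\alpha$ is irrational for all positive rational $\rho\ne1$, then $C$ is the identity.
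\end{proof}

\subsection{Proof of Lemma \ref{lem:key}}
We first isolate a single term of the phase. Suppose $I=I_1$ has the largest cardinality among the $I_j$, so that $I\setminus I_j\ne\emptyset$ for $j\ge2$. Choose a nonempty subset of $I$, of size $s-1\le r$, which meets each of these differences. Let $X_2,\dots,X_s$ be the corresponding primes, and let $X_1=P_I/(X_2\cdots X_s)$. Condition on the $p_i$ with $i\notin I$. By unique factorization each $P_{I_j}$ is now a function of $X_1,\dots,X_s$, and for $j\ge2$ it does not involve all of them.

The $X_\mu$ are independent, and each is uniform on its support. Let $M_\mu$ be the largest possible value of $X_\mu$, so that
\begin{equation}\label{eq:sizes}
y\le M_\mu\le x,\qquad\max_\mu M_\mu\ge y_1.
\end{equation}
By the prime number theorem, if one of our intervals has right endpoint $P$, then it contains at least $\delta P/(3L)$ primes. Hence each value of $(X_1,\dots,X_s)$ has probability at most $\exp(3\ell^2)/(M_1\cdots M_s)$. Put $\lambda=\theta b_1$. The conditional expectation is then bounded by
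\[
\exp(3\ell^2)\,\Big|\avg_{u_\mu\le M_\mu}e\big(\lambda(u_1\cdots u_s)^\alpha\big)\prod_{\mu\le s}\beta_\mu(u)\Big|,
\]
where the average is over positive integers, $|\beta_\mu|\le1$, and $\beta_\mu$ does not depend on $u_\mu$. Here $s\ge2$ allowed us to absorb the indicator functions of the supports into the $\beta_\mu$. Applying the Cauchy--Schwarz inequality once for each variable, we bound the $2^s$th power of the last absolute value by
\[
\mathcal B:=\avg_{u_\mu,u'_\mu\le M_\mu}e\Big(\lambda\prod_{\mu\le s}(u_\mu^\alpha-u_\mu'^\alpha)\Big).
\]
Since $y=\exp(\ell^4)$, it suffices to deduce from \eqref{eq:sizes} that
\begin{equation}\label{eq:box}
\mathcal B\ll y^{-\eta}\qquad\text{for some }\eta=\eta(\alpha,s)>0.
\end{equation}
By symmetry we may assume that $M:=M_1$ is the largest of the $M_\mu$.

Suppose first that $\alpha\notin\N$. For each $\mu$, the proportion of pairs with $|u_\mu^\alpha-u_\mu'^\alpha|<1$ is $O(y^{-\min(\alpha,1)})$. Discard these pairs for $\mu\ge2$, and fix a remaining choice of the variables with $\mu\ge2$. The average over $u_1,u_1'$ is
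\[
\Big|\frac1M\sum_{u\le M}e(\lambda_1u^\alpha)\Big|^2,\qquad M^{-o(1)}\le|\lambda_1|\le M^{\alpha(s-1)+o(1)},
\]
because $Z=y_1^{o(1)}$. We bound the terms $u\le\sqrt M$ trivially and cut the rest into subintervals of dyadic ranges $(U,2U]$. On such a range the $j$th derivative of the phase has order $FU^{-j}$ for each fixed $j\ge1$, where $U^{\alpha/2}\le F=|\lambda_1|U^\alpha\le U^{2\alpha s}$. Under this condition, van der Corput's estimate \cite[Theorem~2.9]{GK} bounds the sum by
\[
\ll U(FU^{-q-2})^{1/(2^{q+2}-2)}+U/F
\]
for any fixed integer $q\ge0$. Taking $q\ge2\alpha s$ saves a power of $U$, and \eqref{eq:box} follows.

Now let $\alpha\in\N$. Fix the $u'_\mu$, and apply Weyl differencing $\alpha-1$ times in $u_1$ and $\alpha$ times in each other $u_\mu$. After these $w=s\alpha-1\ge1$ steps, with shifts $t_1,\dots,t_w$, the phase is $\lambda_2t_1\cdots t_wu_1$ plus a constant, where $\lambda_2=(\alpha!)^s\lambda$. Summing over $u_1$ gives
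\[
|\mathcal B|^{2^w}\ll\avg_{|t_j|<T_j}\min\Big(1,\frac1{M\|\lambda_2t_1\cdots t_w\|}\Big).
\]
Here each $T_j$ is one of the $M_\mu$, and $Q:=T_1\cdots T_w\ge y$ satisfies $QM=(M_1\cdots M_s)^\alpha\ge y_1$. The terms with some $t_j=0$ contribute $O(1/y)$. For the others we use the Cauchy--Schwarz inequality and the bound $\sum_{t\le Q}\tau_w(t)^2\ll QL^{w^2}$ for the $w$-fold divisor function. Thus
\begin{equation}\label{eq:weyl}
|\mathcal B|^{2^w}\ll\frac1y+L^{w^2}\Big(\frac1{QM}\sum_{t\le Q}\min\big(M,\|\lambda_2t\|^{-1}\big)\Big)^{1/2}.
\end{equation}
By Dirichlet's theorem there is a reduced fraction $c/q$ with $q\le QM/y$ and $|q\lambda_2-c|\le y/(QM)$. If $q<y$, then $q'=q(\alpha!)^s|b_1|$ is a positive integer with $q'\le\exp(2\ell^6)$ and $\|q'\theta\|\le y/y_1$. This contradicts \eqref{eq:dio} for large $x$, so $q\ge y$. By Vinogradov's classical lemma, the sum in \eqref{eq:weyl} is
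\[
\ll(Q/q+1)(M+q\log q)\ll QML/y.
\]
As $L=y^{o(1)}$, we again obtain \eqref{eq:box}.

\subsection{Proof of Lemma \ref{lem:close}}
We use weights in the manner of Erd\H{o}s and Tenenbaum \cite{ET}. Let $\eta>0$. There is a constant $C_1$ such that all but $\eta x$ integers $n\le x$ satisfy
\begin{equation}\label{eq:Omega}
\Omega(n,x)-\omega(n,x)\le C_1,\qquad\Omega(n,t)\le1.1\log\log3t+C_1\quad(t\ge1).
\end{equation}
Indeed, the first quantity has bounded mean. For the second condition, apply Markov's inequality to $\sum_{n\le x}1.1^{\Omega(n,t)}\ll x(\log3t)^{0.1}$ at $t=\exp(e^j)$ and sum over $j\ge0$, noting that $1.1\log1.1>0.1$.

Let $n$ be typical and satisfy \eqref{eq:Omega}. A reduced fraction $u/v\ge1$ is a ratio of two divisors of $m$ only if $uv\mid m$, and it then arises $\tau(m/uv)$ times. Writing $n=uvn'$, the two parts of \eqref{eq:Omega} give in turn
\[
\frac{\tau(m/uv)}{\tau(m)}\ll_\eta2^{-\Omega(uv,u)}\ll_\eta4^{-\Omega(uv,u)}\,2^{-\Omega(n',u)}(\log3u)^{1.1\log2}.
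\]
For multiplicative $0\le g\le1$ one has $\sum_{n\le X}g(n)\ll X\exp\big(\sum_{p\le X}(g(p)-1)/p\big)$, see \cite[Chapter~0]{Divisors}. Since $x/(uv)\ge u$, this yields
\[
\sum_{n'\le x/uv}2^{-\Omega(n',u)}\ll\frac x{uv(\log3u)^{1/2}},\qquad\sum_{e^{-2/\alpha}u\le v\le u}\frac{4^{-\Omega(v,u)}}v\ll\frac1{(\log3u)^{3/4}}.
\]
As $5/4-1.1\log2>0.48$, the sum of $R(m)$ over our integers $n$ is
\[
\ll_\eta x\sum_{u\ge1}\frac{4^{-\Omega(u,u)}}{u(\log3u)^{0.48}}\ll x\sum_{j\ge1}j^{-3/4-0.48}\ll x.
\]
The lemma follows from Markov's inequality.

\section{Proof of Theorem \ref{thm:log}}

Let $f(d)=(\log d)^\alpha$ with $\alpha>1$. The phases are now only powers of $L$, and the method of Lemma~\ref{lem:key} saves too little. Instead we let the logarithms of the primes vary over long intervals, and we bound the probability that the phase is stationary.

\subsection{Probabilistic setup}
The passage from large prime factors to continuous random variables goes back to Billingsley \cite{Bill}. A quantitative form, in terms of independent uniform variables, appears in \cite[\S4]{GLW}. We need a version at a much finer resolution, which we now derive.

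In this section we write a typical $n$ as $mp_1\cdots p_kP$, with primes $y<p_1<\dots<p_k<P$. By (T2), the numbers $\log p_i$ lie in distinct windows $(U_i,(1+\delta)U_i]$, with $U_i$ of the form $\ell^4(1+\delta)^t$, $t\in\Z_{\ge0}$. By (T1) and (T3),
\begin{equation}\label{eq:scales}
k=\ell+o(\ell),\qquad i=\log U_i+o(\ell)\quad(1\le i\le k).
\end{equation}
The \emph{class} of $n$ consists of all $mp_1'\cdots p_k'P'\in(x/\ell,x]$ with $p_i',P'$ prime and $\log p_i'$ in the $i$th window. We have $\log P\ge L/(3\ell)$, and hence $\log P-\log p_k\gg L\ell^{-5/2}$ by (T2). On the other hand $\log P'=\log P+O(\delta L)$. So throughout the class $P'>p_k'$ and $\log P'\sim\log P$. Thus the classes are disjoint, and by Lemma~\ref{lem:typical} they cover all but $o(x)$ integers up to $x$.

Cut each window, and also the range $(L-\log\ell,L]$ of $\log n$, into intervals of length $\asymp\exp(-\ell^{3/2})$. The prime number theorem with the classical error term applies in all of them, since $\sqrt{\log y}=\ell^2$. For given $p_1',\dots,p_k'$, the number of members of the class with logarithm in one such interval $J$ is
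\[
\frac{1+o(1)}{mp_1'\cdots p_k'\log P}\int_Je^t\,\dd t.
\]
Also, the sum of $1/p$ over $\log p$ in one interval $J$ of the $i$th window is $(1+O(\delta))|J|/U_i$, and $k\delta=o(1)$. Now let $v_i$ be uniform on the $i$th window, and let $\Lambda$ have density proportional to $e^t$ on $(L-\log\ell,L]$, all independent. We conclude that a uniform member of the class can be coupled with these variables so that, with probability $1-o(1)$,
\begin{equation}\label{eq:couple}
\log p_i=v_i+O(\exp(-\ell^{3/2}))\quad(i\le k),\qquad\log n=\Lambda+O(\exp(-\ell^{3/2})).
\end{equation}

Next let $\zeta_i$ be further independent variables with a fixed smooth density supported in $[-1,1]$, and put
\[
u_i=v_i+\lambda_i\zeta_i,\qquad\lambda_i=\min(\delta^2U_i,L^{1/2}).
\]
The laws of $u_i$ and $v_i$ differ by $O(\delta)$ in total variation, so there is also a coupling for which \eqref{eq:couple} holds with $u_i$ in place of $v_i$. The purpose of the $\zeta_i$ is that repeated integration by parts gives
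\begin{equation}\label{eq:parts}
\E\,e(\Theta(\zeta_i))\ll_BX^{-B}\qquad\text{if }\ |\Theta'|\ge X\ge1\ \text{ and }\ \Theta^{(j)}\ll_jX\ \ (j\ge2)\ \text{ on }[-1,1].
\end{equation}

The divisors of $n$ are $bP_I$ and $n/(bP_I)$, for $b\mid m$ and $I\subset\{1,\dots,k\}$. Accordingly, let $u_I=\sum_{i\in I}u_i$, and let $(F_a)_{a\in\mathcal A}$ be the $2\tau(m)$ functions
\[
u\mapsto(\log b+u)^\alpha,\qquad u\mapsto(\Lambda-\log b-u)^\alpha\qquad(b\mid m).
\]
We write these as $F_a(u)=(c_a\pm u)^\alpha$. With the minus sign we always have $c_a-u_I\gg L/\ell$. Under the coupling, replacing the points $f(d)$ by the $F_a(u_I)$ moves each of them by $o(1/\tau(n))$, which changes the discrepancy by $o(1)$.

A model is now given by a class and a value of $\Lambda$. Put $k_0=\lfloor\sqrt\ell\rfloor$ and
\[
\mathcal I=\{I:I\cap(k-k_0,k]\ne\emptyset\},\qquad x_{I,a}=F_a(u_I).
\]
Then $NA\sim\tau(n)$, and by \eqref{eq:scales},
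\begin{equation}\label{eq:range}
N=L^{\log2+o(1)},\qquad c_a\pm u_I=L^{1+o(1)}\quad(I\in\mathcal I).
\end{equation}
We declare $(h,a,h',a')$ resonant only when $(h,a)=(h',a')$. Conditions (C) and (D) are then immediate, with $C$ the identity. So Theorem~\ref{thm:log} follows from Proposition~\ref{prop:array} and the next three lemmas.

\begin{lemma}\label{lem:rest}
The points $F_a(u_I)$ with $I\notin\mathcal I$ have expected discrepancy $o(2^{k/2})$.
\end{lemma}
\begin{lemma}\label{lem:logA}
Condition {\rm(A)} holds.
\end{lemma}
\begin{lemma}\label{lem:logB}
Condition {\rm(B)} holds.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:rest}}
By \eqref{eq:scales}, the sets $I$ with $U_i<L^{1/4}$ for all $i\in I$ account for only $2^{k/4+o(k)}$ points, and we discard them. Fix $a$ and an integer $h\ne0$. Let $I,I'$ be two distinct remaining sets, and suppose by symmetry that $i\in I\setminus I'$. As a function of $\zeta_i$, the phase $hF_a(u_I)-hF_a(u_{I'})$ has derivative of order
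\[
|h|\lambda_i(c_a\pm u_I)^{\alpha-1}\ge L^{(\alpha-1)/4-o(1)},
\]
and its higher derivatives are of no larger order. By \eqref{eq:parts}, $\E|\sum_Ie(hF_a(u_I))|^2\ll2^{k-k_0}$. We apply the Erd\H{o}s--Tur\'an inequality with $h\le2^k$ and sum over $a$. This bounds the expected discrepancy by $O(\ell^62^{(k-k_0)/2})=o(2^{k/2})$.

\subsection{Proof of Lemma \ref{lem:logA}}
Take $h_j,a_j$ as in (A), and fix a small $\varepsilon>0$. Encode the tuple $(I_1,\dots,I_r)$ by vectors $\sigma_1,\dots,\sigma_k\in\{0,1\}^r$, where the $j$th coordinate of $\sigma_i$ records whether $i\in I_j$. The phase in (A) is $\Phi(\mathbf u)$, where
\[
\Phi(t_1,\dots,t_r)=\sum_{j\le r}h_jF_{a_j}(t_j),\qquad\mathbf u=\sum_iu_i\sigma_i.
\]
Let $\mathbf v=\sum_iv_i\sigma_i$, so that $|\mathbf u-\mathbf v|\le L^{1/2+o(1)}$. Put $\kappa=L^{\alpha-2}\min|h_j|$ and $\phi=\kappa^{-1}\nabla\Phi$. The coordinate $\phi_j$ depends only on $t_j$. Since $\alpha\ne1$, \eqref{eq:range} gives
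\begin{equation}\label{eq:phi}
|\phi_j|=L^{1+o(1)},\qquad|\phi_j'|=L^{o(1)},\qquad|\phi_j^{(q)}|\le L^{1-q+o(1)}\quad(q\ge2\text{ fixed}).
\end{equation}
These hold on an interval containing all points within $L^{2/3}$ of a possible value of $u_{I_j}$.

Let $i_1>\dots>i_\rho$ be the indices $i$ for which $\sigma_i$ is not in the span of $\sigma_{i+1},\dots,\sigma_k$. Thus $1\le\rho\le r$. For $s\le\rho$ write
\[
\mathbf b_s=\sigma_{i_s},\qquad W_s=U_{i_s},\qquad T_s=L^{1/2}+L^{2-\alpha}/W_s,
\]
and let $\Pi=W_1\cdots W_\rho$. There are $\ell^{O(1)}$ choices for the indices $i_s$ and the vectors $\mathbf b_s$, so we may fix them.

We first localize to the stationary set. Let $\mathcal E$ be the event that $|\mathbf b_s\cdot\phi(\mathbf v)|\le L^\varepsilon T_s$ for all $s\le\rho$. Suppose this inequality fails for some $s$, and write $\lambda=\lambda_{i_s}$. By \eqref{eq:phi}, the derivative of $\Phi(\mathbf u)$ with respect to $\zeta_{i_s}$ is then at least $X:=\kappa\lambda L^\varepsilon T_s/2$ in absolute value, for all values of the $\zeta_i$. Each higher derivative is at most $\kappa\lambda^2L^{o(1)}\ll X$. Moreover $\kappa\lambda T_s\ge\delta^2$, whether $\lambda=\delta^2W_s$ or $\lambda=L^{1/2}$, so $X\ge L^{\varepsilon/2}$. Hence \eqref{eq:parts} gives
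\begin{equation}\label{eq:localize}
|\E\,e(\Phi(\mathbf u))|\le\PP(\mathcal E)+O_B(L^{-B}).
\end{equation}

Next we bound $\PP(\mathcal E)$ by comparing volumes. Complete $\mathbf b_1,\dots,\mathbf b_\rho$ to a basis $\mathbf b_1,\dots,\mathbf b_r$ of $\R^r$ using coordinate vectors. Its determinant is a nonzero integer. Let $\mathbf w=\mathbf v+\sum_{s\le r}\chi_s\mathbf b_s$, where the $\chi_s$ are new independent variables, uniform on $[0,L^{1/2}]$. Conditioning on the $v_i$ with $i\notin\{i_1,\dots,i_\rho\}$, we see that $\mathbf w$ has a density bounded by
\[
L^{-(r-\rho)/2}\prod_{s\le\rho}\max(\delta W_s,L^{1/2})^{-1}.
\]
On $\mathcal E$ we have $|\mathbf b_s\cdot\phi(\mathbf w)|\le2L^\varepsilon T_s$ for $s\le\rho$, and $|\mathbf b_s\cdot\phi(\mathbf w)|\le L^{1+o(1)}$ for $s>\rho$. By \eqref{eq:phi}, the map $\phi$ is injective with Jacobian of size $L^{o(1)}$. So on $\mathcal E$ the point $\mathbf w$ lies in a set of volume at most $L^{r-\rho+r\varepsilon+o(1)}\prod_sT_s$. Therefore
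\[
\PP(\mathcal E)\le L^{(r-\rho)/2+r\varepsilon+o(1)}\prod_{s\le\rho}\frac{T_s}{\max(W_s,L^{1/2})}.
\]
As $\alpha>1$, the $s$th factor is at most $2L^{1/2}/W_s$. If $W_s\le L^{1/4}$, it is even at most $2L^{1/2-\gamma}/W_s$, where $\gamma=\min(\alpha-1,1/4)$. Thus
\begin{equation}\label{eq:prob}
\PP(\mathcal E)\le L^{r/2+r\varepsilon+o(1)}/\Pi,
\end{equation}
with an additional factor $L^{-\gamma}$ when $W_\rho\le L^{1/4}$.

We now count tuples. A $q$-dimensional subspace of $\R^r$ projects isomorphically onto some $q$ coordinates, so it contains at most $2^q$ vectors of $\{0,1\}^r$. Each $\sigma_i$ that is not yet fixed lies in the span of the $\mathbf b_s$ with $i_s>i$. By \eqref{eq:scales}, the number of tuples is therefore at most
\begin{equation}\label{eq:count}
2^{i_1+\dots+i_\rho}=\Pi^{\log2}L^{o(1)}.
\end{equation}
Since $\PP(\mathcal E)\le\PP(\mathcal E)^{\log2}$, the bounds \eqref{eq:prob} and \eqref{eq:count} show that the sum of $\PP(\mathcal E)$ over the tuples is at most
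\begin{equation}\label{eq:critical}
L^{(r/2)\log2+r\varepsilon+o(1)}=N^{r/2}L^{r\varepsilon+o(1)}.
\end{equation}
It remains to improve \eqref{eq:critical} by a factor $L^{-c}$, with $c>0$ depending only on $r$ and $\alpha$. There are three cases.

If $W_\rho\le L^{1/4}$, the additional factor in \eqref{eq:prob} does this.

If $W_\rho>L^{1/4}$ and $\rho=r$, then every $T_s\le2L^{3/4}$, so $\mathcal E$ implies $|\phi(\mathbf v)|\ll L^{3/4+\varepsilon}$. By \eqref{eq:phi}, the event $\mathcal E$ is empty.

Finally let $W_\rho>L^{1/4}$ and $\rho<r$. Suppose that the span of $\mathbf b_1,\dots,\mathbf b_\rho$ contained $2^\rho$ vectors of $\{0,1\}^r$. On this span, any coordinate other than the $\rho$ free ones would be a linear form taking only the values $0$ and $1$ on $\{0,1\}^\rho$. Such a form is either zero or one of the free coordinates. Then some $I_j$ would be empty, or two of them would coincide, and both are excluded. So each $\sigma_i$ with $i<i_\rho$ has at most $2^\rho-1$ possible values. This improves \eqref{eq:count} by the factor $(1-2^{-r})^{i_\rho-1}$, which suffices because $i_\rho\ge\ell/4-o(\ell)$.

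We take $\varepsilon$ small in terms of $r$ and $c$. The error in \eqref{eq:localize}, summed over at most $N^r\le L^r$ tuples, is negligible. This proves (A).

\subsection{Proof of Lemma \ref{lem:logB}}
Let $\Theta=hF_a-h'F_{a'}$, where $(h,a)\ne(h',a')$. We must bound the mean of $\E\,e(\Theta(u_I)-\Theta(u_{I'}))$ over $I,I'\in\mathcal I$. Apart from a negligible proportion $O((3/4)^{k_0})$ of the pairs, there is an index $i>k-k_0$ in $I\setminus I'$. We integrate over $v_i$. Then $u_{I'}$ stays fixed, while $u_I$ is uniform on an interval of length $L^{1-o(1)}$.

We claim that one of $|\Theta'|$ and $|\Theta''|$ is at least $L^{\alpha-2-o(1)}$ on this whole interval. Suppose first that $F_a$ and $F_{a'}$ carry the same sign $\pm$, so that $|c_a-c_{a'}|\le\ell^5$. If $h\ne h'$, then $\Theta'=(h-h'+o(1))F_a'$ has size $L^{\alpha-1+o(1)}$. If $h=h'$, then $|c_a-c_{a'}|\ge\ell^{-6}$ by (T1), and the mean value theorem gives the claim for $\Theta'$. Suppose next that the signs are opposite. Then the two terms of $\Theta'$ have the same sign if $hh'>0$, and the two terms of $\Theta''$ have the same sign if $hh'<0$. This proves the claim.

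In all cases $\Theta''$ has at most one zero or vanishes identically, so $\Theta'$ is monotone on each of at most two subintervals. The first and second derivative tests now bound the mean of $e(\Theta)$ over the interval by $L^{-(\alpha-1)/2+o(1)}$, which is negligible.

\section{Short arcs and gaps}

To prove Theorem~\ref{thm:local}, we return to the boxes and arrays of Section~3. All estimates below are uniform over the boxes. For an arc $J$, let $\varphi_J$ be the convolution of $1_J$ with the Fej\'er kernel of degree $\tau^3$. Then $0\le\varphi_J\le1$ and $\int\varphi_J=|J|$. Also $\varphi_J=1_J+O(\tau^{-2})$ at distance at least $1/\tau$ from the endpoints of $J$, and $\int|\varphi_J-1_J|\ll\tau^{-3}\log\tau$.

\subsection{Proof of Theorem \ref{thm:local}(i)}
Apply Lemma~\ref{lem:distinct} to $Y_I=\sum_a(\varphi_J(x_{I,a})-|J|)$, with a fixed even $r$. The Fourier expansion of $\Sigma_r$ has $e^{O(\ell)}$ bounded terms, so Lemma~\ref{lem:key} gives $\E\,\Sigma_r\ll1$. Since $(\varphi_J-|J|)^2\le\varphi_J+|J|$, the Cauchy--Schwarz inequality gives $V\le\ell^5(S+2\tau|J|)$. Writing $\|S\|_r=(\E S^r)^{1/r}$, we deduce from \eqref{eq:square} that
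\[
\|S\|_r^2\ll1+\ell^5\big(\|S\|_r+\tau|J|\big),\qquad\text{and so}\qquad\|S\|_r\ll\ell^5\big(1+\sqrt{\tau|J|}\big).
\]
There are $O(\tau^2)$ arcs with endpoints in $\tau^{-1}\Z$. Taking $r$ large, we find that with probability $1-O_B(\tau^{-B})$ all of them satisfy $|S|\le\tau^{\varepsilon/2}(1+\sqrt{\tau|J|})$.

Given any arc $J$, choose such arcs $J^-\subset J\subset J^+$ by moving each endpoint a distance between $1/\tau$ and $2/\tau$, allowing $J^-=\emptyset$ and $J^+=\T$. Then
\[
\varphi_{J^-}-O(\tau^{-2})\le1_J\le\varphi_{J^+}+O(\tau^{-2}).
\]
We sum over the array and restore the $\tau^{o(1)}$ omitted divisors. This shows that (i) holds in each box with probability $1-O_B(\tau^{-B})$.

\subsection{Proof of Theorem \ref{thm:local}(ii)}
Let $J=(0,s/\tau]$, and let $\mathcal N(z)$ be the number of points of the array in $z+J$. Fix $j\ge1$, and consider the factorial moment
\[
\mu_j=\int_\T\mathcal N(z)\big(\mathcal N(z)-1\big)\cdots\big(\mathcal N(z)-j+1\big)\,\dd z=\sum\int_\T\prod_{i\le j}1_J(x_{I_i,a_i}-z)\,\dd z,
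\]
where the sum is over $j$-tuples of distinct pairs $(I_i,a_i)$. We claim that $\mu_j\to s^j$ in probability.

Define $\mu_j'$ by the same sum, but with $\varphi_J$ in place of $1_J$ and with the sets $I_i$ required to be distinct. Put $\eta=1/(10j)$. By the proof of (i), the event $\mathcal G=\{\sup_z\mathcal N(z)\le\tau^\eta\}$ has probability $1-O_B(\tau^{-B})$. On $\mathcal G$ we also have $\sum_{I,a}\varphi_J(x_{I,a}-z)\le\tau^\eta$ for all $z$.

Let $\mathcal C$ be the number of triples $(I,a,a')$ with $a\ne a'$ and $\|x_{I,a}-x_{I,a'}\|\le s/\tau$. The numbers $h(a^\alpha-a'^\alpha)$ with $1\le h\le\tau$ are moderate. So by Lemma~\ref{lem:key} and the Erd\H{o}s--Tur\'an inequality, $\E\,\mathcal C\ll NA^2/\tau\le\ell^5$. On $\mathcal G$, removing the tuples with a repeated set and then smoothing gives
\[
\mu_j-\mu_j'\ll\tau^{j\eta-1}\mathcal C+\tau^{j\eta-2}\log\tau.
\]
Hence $\mu_j-\mu_j'\to0$ in probability.

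By Lemma~\ref{lem:key}, all Fourier terms of $\mu_j'$ other than the constant one have total expectation $o(1)$, so $\E\,\mu_j'=s^j+o(1)$. In the same way, the terms of $\mu_j'^2$ with $2j$ distinct sets have total expectation $s^{2j}+o(1)$. The remaining terms sum to $O(NA^2\tau^{2j\eta-2})=o(1)$ on $\mathcal G$, and they never sum to more than $\tau^{2j}$. Thus $\mu_j'$ has variance $o(1)$, which proves the claim.

By the Bonferroni inequalities, the measure of $\{z:\mathcal N(z)=0\}$ tends to $e^{-s}$ in probability. Restoring the omitted divisors changes this measure by $o(1)$. So if $\gamma_1,\dots,\gamma_\tau$ are the gaps, then for every fixed $s>0$,
\[
\frac1\tau\sum_{i\le\tau}\max(\tau\gamma_i-s,0)\longrightarrow e^{-s}\qquad\text{in probability}.
\]
The left side is convex in $s$, with right derivative $-\tau^{-1}\#\{i:\tau\gamma_i>s\}$. This derivative lies between the difference quotients on either side of $s$, so it tends to $-e^{-s}$ in probability. This is assertion (ii).

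\end{document}
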